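\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{crit}{Criterion}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\KK}{\mathbb K}
\newcommand{\Nset}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\UU}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\g}{\mathfrak g}
\newcommand{\ep}{\epsilon}
\newcommand{\De}{\Delta}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\sig}{\sigma}
\newcommand{\vpi}{\varpi}
\newcommand{\ba}{\mathbf a}
\newcommand{\bn}{\mathbf n}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
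\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{Noncommutative discriminants via normal elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the three main theorems of Nguyen, Trampel and Yakimov on discriminants of algebras obtained by specialization. The formulas for quantum matrices and quantum Schubert cell algebras at roots of unity are derived from a divisibility property: if a power of a normal element is central and squarefree, then an explicit power of it divides the discriminant. Quantum minors account in this way for the whole degree of the discriminant, and neither Poisson geometry nor cluster theory is needed. The theorem on Poisson primes is deduced separately from the invariance of discriminants under automorphisms.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
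The discriminant of an algebra over a central subalgebra is a classical invariant in the theory of orders \cite{Re}. It is also a tool for automorphism and cancellation problems \cite{CPWZ,BZ} and for representation theory \cite{BY}. Its definition is rarely practical. For quantum $n\times n$ matrices at an $l$-th root of unity, it calls for a determinant of size $l^{n^2}$.

Nguyen, Trampel and Yakimov \cite{NTY1} proved that the discriminant of a specialization factors into Poisson primes, and used this to find the discriminants of quantum matrices and quantum Schubert cell algebras. In the latter case they determine the Poisson structure on the central subalgebra from the work of De Concini, Kac and Procesi \cite{DKP}. They then classify its homogeneous Poisson primes by means of symplectic leaves and Richardson varieties, and find the exponents by computing Poisson brackets. Their second proof \cite{NTY2} identifies the algebras with root of unity quantum cluster algebras. It also covers Kac--Moody types and integral forms, which we do not treat.

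Both proofs first show that no unexpected prime divides the discriminant. We show instead that the expected factor does divide it, which is much easier. If $D$ is normal and $D^l$ is central and squarefree, then $xD$ is nilpotent modulo $D^l$ for all $x$, so $D^l$ divides $\tr(xD)$. Taking determinants gives a divisor of the discriminant. For a suitable quantum minor $D$, this divisor already has the degree of the discriminant. Thus no primes have to be classified and no exponents have to be solved for.

\subsection{}
Throughout, $\KK$ is a field of characteristic $0$. Theorems A, B and C below are those of \cite{NTY1}, with the same letters. The terminology is recalled in Section \ref{s2}.

\begin{thmA}
Let $R$ be a $\KK[q^{\pm1}]$-algebra in which $q-\ep$ is regular, where $\ep\in\KK^\times$. Suppose that $R_\ep=R/(q-\ep)R$ is free of finite rank over a Poisson subalgebra $C_\ep$ of its center.

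(i) The discriminant $d(R_\ep/C_\ep)$ is Poisson normal in $C_\ep$.

(ii) If $C_\ep$ is a unique factorization domain or a noetherian Poisson unique factorization domain, then $d(R_\ep/C_\ep)$ is either zero or a unit times a product of Poisson primes.
\end{thmA}

Our proof uses the same derivations as the original one. We exponentiate them, and both parts then follow from the invariance of discriminants under automorphisms. This shortens an argument that was already short. The main simplification concerns Theorems B and C, where Theorem A and the geometry that accompanies it are replaced by the following statement.

\begin{crit}
Let $R$ be an $\Nset$-graded $\KK$-algebra without zero divisors. Let $x_1,\dots,x_N$ be homogeneous elements of positive degree whose ordered monomials form a basis of $R$, and suppose that the powers $z_k=x_k^l$ are central. Put $C=\KK[z_1,\dots,z_N]$. Let $D_1,\dots,D_s$ be homogeneous normal elements with $D_j^l\in C$, such that $\De=D_1^l\cdots D_s^l$ has leading monomial $z_1\cdots z_N$ for some monomial order. Then
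\[
d(R/C)=_{\KK^\times}\De^{L},\qquad L=l^{N-1}(l-1).
\]
\end{crit}

Now let $l>2$ be odd and let $\ep\in\KK$ be a primitive $l$-th root of unity. Let $R_\ep[M_{m,n}]$ be the algebra of quantum $m\times n$ matrices, and $C_\ep[M_{m,n}]$ the subalgebra generated by the $l$-th powers $z_{ij}$ of its generators. For $1-m\le c\le n-1$, let $\De_c$ be the minor of $[z_{ij}]$ whose main diagonal consists of all entries with $j-i=c$.

\begin{thmB}
With $L=l^{mn-1}(l-1)$, we have
\[
d(R_\ep[M_{m,n}]/C_\ep[M_{m,n}])=_{\KK^\times}\prod_{c=1-m}^{n-1}\De_c^L .
\]
\end{thmB}

For $m=n$, the $\De_c$ are the determinant and the minors in the lower left and upper right corners.

Next, let $\g$ be a simple Lie algebra and $w$ a Weyl group element of length $N$ and support $\cS(w)$. Let $\UU^-_\ep[w]$ be the quantum Schubert cell algebra. The $l$-th powers of its root vectors generate a central subalgebra $C^-_\ep[w]$, which is identified with the coordinate ring of the Schubert cell (see \S\ref{s51}).

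\begin{thmC}
Assume that $3\nmid l$ if $\g$ is of type $G_2$. With $L=l^{N-1}(l-1)$, we have
\[
d(\UU^-_\ep[w]/C^-_\ep[w])=_{\KK^\times}\De_{\rho,w\rho}^L=\prod_{i\in\cS(w)}\De_{\vpi_i,w\vpi_i}^L .
\]
\end{thmC}

In \cite{NTY1} the condition for $G_2$ is printed as $l\ne3$. It must be read as $3\nmid l$, as in \cite{NTY2}, because the formula fails for every larger odd multiple of $3$ (Remark \ref{rG2}). A sign convention is discussed in Remark \ref{rsign}.

The divisibility behind the Criterion is an analog of Dedekind's bound $e-1$ for the exponent of the different; see \cite[\S25]{Re} for maximal orders. The closest earlier work that we know is that of Zhu \cite{Z}, who expresses the discriminant of a Frobenius extension as the norm of a normal element, the different. We need no Frobenius form. The properties of quantum minors that we use are known: see \cite{DP2,Y} for generic $q$, and Caldero and Littelmann \cite[Proposition 3]{CL} for the fact that the Frobenius map raises minors to powers. The leading monomial of $\De_{\rho,w\rho}$ was found by Knutson \cite{Kn}. For Theorem C we prove all of these from the basic theory of $\UU_q(\g)$, namely the PBW bases and their orthogonality, the braid group action, and Lusztig's Frobenius homomorphism.

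Section \ref{s3} contains the proofs of Theorem A and of the Criterion. Theorems B and C are proved in Sections \ref{s4} and \ref{s5}, which are independent of each other.

\section{Discriminants, normal elements and Poisson primes}\label{s2}

This section fixes terminology and records three standard properties of discriminants.

\subsection{}
Let $R$ be a $\KK$-algebra with a basis $y_1,\dots,y_n$ over a central subalgebra $C$. For $x\in R$, let $\tr(x)\in C$ be the trace of left multiplication by $x$. The \emph{discriminant} is
\[
d(R/C)=\det[\tr(y_iy_j)]_{i,j=1}^n .
\]
A change of basis multiplies it by a unit of $C$. We write $a=_{C^\times}b$ for equality up to such a unit. An element $D\in R$ is \emph{normal} if $DR=RD$.

\begin{lemma}\label{lbasic}
Put $d=d(R/C)$.

(i) If $\phi$ is an automorphism of $R$ with $\phi(C)=C$, then $\phi(d)=_{C^\times}d$.

(ii) If $R$ has no zero divisors, then $d\neq0$.

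(iii) If $R$ is graded, $C$ is a graded subalgebra and the $y_i$ are homogeneous, then $d$ is homogeneous of degree $2\sum_i\deg y_i$.
\end{lemma}

\begin{proof}
(i) (Cf.\ \cite[Lemma 1.8]{CPWZ}.) The elements $\phi(y_i)$ form a basis, and its structure constants are the images under $\phi$ of those of the $y_i$. So $\phi(d)$ is the discriminant computed in this basis.

(ii) Over the fraction field of $C$, the algebra $R$ becomes a division algebra. The trace form is nondegenerate there, because $\tr(xx^{-1})=n\ne0$.

(iii) The trace preserves degrees, so every term of the determinant has the stated degree.
\end{proof}

\subsection{}
An element $a$ of a Poisson algebra $C$ is \emph{Poisson normal} if $\{C,a\}\subseteq aC$. If $C$ is a domain, a prime element with this property is a \emph{Poisson prime}. A noetherian Poisson domain is a \emph{Poisson unique factorization domain} if each nonzero prime ideal $P$ with $\{C,P\}\subseteq P$ contains a Poisson prime.

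In the setting of Theorem A, let $\sig\colon R\to R_\ep$ be the projection. For a central $z\in R_\ep$, choose $x\in\sig^{-1}(z)$. Then $[x,R]\subseteq(q-\ep)R$, and
\begin{equation}\label{eder}
\partial(\sig(y))=\sig\big([x,y]/(q-\ep)\big),\qquad y\in R,
\end{equation}
defines a derivation of $R_\ep$ \cite{DKP}. Indeed, changing $y$ by $(q-\ep)y'$ changes the right side by $\sig([x,y'])=0$, and the Leibniz rule is inherited from the commutator. By definition, the Poisson bracket on the center is $\{z,z'\}=\partial(z')$.

\section{Two general theorems on discriminants}\label{s3}

We first prove Theorem A. The rest of the paper depends only on \S\ref{s32} and \S\ref{s33}.

\subsection{}
\begin{proof}[Proof of Theorem A]
Write $C=C_\ep$ and $d=d(R_\ep/C)$. Let $z\in C$ and let $\partial$ be the derivation \eqref{eder}. It preserves $C$, so $e^{t\partial}$ is an automorphism of $R_\ep[[t]]$ that maps $C[[t]]$ onto itself. A $C$-basis of $R_\ep$ is also a $C[[t]]$-basis of $R_\ep[[t]]$. Lemma \ref{lbasic}(i) therefore gives
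\begin{equation}\label{eflow}
e^{t\partial}(d)\in d\,C[[t]].
\end{equation}
The coefficient of $t$ is $\{z,d\}$, which proves (i).

For (ii), assume $d\ne0$, and let $P$ be a prime of height one containing $d$. The kernel of the homomorphism
\[
C\to(C/P)[[t]],\qquad c\mapsto e^{t\partial}(c),
\]
is a prime ideal inside $P$. It contains $d$ by \eqref{eflow}, so it equals $P$. Hence $\{z,P\}\subseteq P$ for all $z\in C$. (This is Seidenberg's argument \cite{Se}.) Under either hypothesis on $C$, it follows that $P$ is generated by a Poisson prime.

Every nonunit divisor of $d$ lies in a prime of height one, by unique factorization or by Krull's principal ideal theorem. So it is divisible by a Poisson prime. We can thus split off Poisson primes from $d$ one at a time. The process ends with a unit, since $C$ has the ascending chain condition on principal ideals.
\end{proof}

\subsection{}\label{s32}
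The next proposition is the key step for Theorems B and C.

\begin{proposition}\label{pdiv}
Let $R$ be free of rank $n$ over a central subalgebra $C$ that is a unique factorization domain, and let $l$ divide $n$. If $D\in R$ is normal and $\De=D^l$ is a nonzero squarefree element of $C$, then $\De^{n-n/l}$ divides $d(R/C)$.
\end{proposition}

\begin{proof}
For $x\in R$, normality gives $(xD)^l\in RD^l=\De R$. Modulo any prime factor of $\De$, the matrix of left multiplication by $xD$ is therefore nilpotent and has trace zero. Since $\De$ is squarefree, it divides $\tr(xD)$.

Let $B$ be the matrix of right multiplication by $D$ in a basis $y_1,\dots,y_n$. Then
\[
[\tr(y_iy_jD)]=[\tr(y_iy_j)]\,B .
\]
All entries on the left are divisible by $\De$, so $\De^n$ divides $d(R/C)\det B$. Finally, $B^l=\De I_n$ gives $(\det B)^l=\De^n$, that is, $\det B=_{C^\times}\De^{n/l}$.
\end{proof}

\subsection{}\label{s33}
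\begin{proof}[Proof of the Criterion]
The algebra $C$ is a polynomial ring, and the $l^N$ ordered monomials in the $x_k$ with exponents less than $l$ form a $C$-basis of $R$. If $p^2$ divides $\De$, then the square of the leading monomial of $p$ divides $z_1\cdots z_N$, so $p$ is constant. Hence the $D_j^l$ are squarefree and pairwise coprime. By Proposition \ref{pdiv}, $\De^L$ divides $d(R/C)$.

The homogeneous element $\De$ has degree $l\sum_k\deg x_k$. By Lemma \ref{lbasic}, $d(R/C)$ is nonzero and homogeneous of degree
\[
2\cdot l^N\cdot\frac{l-1}{2}\sum_k\deg x_k=L\deg\De .
\]
So the quotient $d(R/C)/\De^L$ is a nonzero scalar.
\end{proof}

\section{The discriminant of quantum matrices}\label{s4}

Here we prove Theorem B. No Lie theory is used.

\subsection{}
The algebra $R_\ep[M_{m,n}]$ has generators $x_{ij}$, $1\le i\le m$, $1\le j\le n$, and relations
\begin{gather*}
x_{ij}x_{kj}=\ep x_{kj}x_{ij},\qquad x_{ij}x_{ir}=\ep x_{ir}x_{ij},\qquad x_{ir}x_{kj}=x_{kj}x_{ir},\\
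x_{ij}x_{kr}-x_{kr}x_{ij}=(\ep-\ep^{-1})x_{ir}x_{kj}
\end{gather*}
for $i<k$ and $j<r$. It is an iterated Ore extension of $\KK$, so it is a domain with a basis of ordered monomials. It is graded by $\deg x_{ij}=1$, and the elements $z_{ij}=x_{ij}^l$ are central.

The quantum minor with rows $i_1<\dots<i_k$ and columns $j_1<\dots<j_k$ is
\[
\sum_{u\in S_k}(-\ep)^{\ell(u)}x_{i_1j_{u(1)}}\cdots x_{i_kj_{u(k)}} .
\]
Let $D_c$ be the quantum minor with the same rows and columns as $\De_c$. We use two classical identities.
\begin{itemize}
\item Each $D_c$ commutes with each $x_{ij}$ up to a power of $\ep$; see \cite[\S\S4.5--4.6]{PW} and \cite[\S4]{LLR}. These are identities over $\KK[q^{\pm1}]$, so they hold at $q=\ep$.
\item For odd $l$, the $l$-th power of a quantum minor is the corresponding ordinary minor of $[z_{ij}]$ \cite[Lemma 7.2.3]{PW}.
\end{itemize}

\subsection{}
\begin{proof}[Proof of Theorem B]
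The elements $D_c$ are homogeneous and normal, and $D_c^l=\De_c$. In the lexicographic order with $z_{11}>z_{12}>\dots>z_{1n}>z_{21}>\dots>z_{mn}$, the leading monomial of a minor is the product of its diagonal entries. Each $z_{ij}$ lies on the diagonal of exactly one $\De_c$. So $\prod_c\De_c$ has leading monomial $\prod_{i,j}z_{ij}$, and the Criterion applies.
\end{proof}

\section{The discriminant of a quantum Schubert cell algebra}\label{s5}

We prove Theorem C by applying the Criterion to a single element, a quantum minor whose $l$-th power is $\De_{\rho,w\rho}$.

\subsection{}\label{s51}
Let $\al_i$ be the simple roots of the split simple Lie algebra $\g$, let $\vpi_i$ be its fundamental weights, and put $\rho=\sum_i\vpi_i$. Normalize the invariant form so that short roots have squared length $2$, and put $q_i=q^{\langle\al_i,\al_i\rangle/2}$. For the $\KK(q)$-algebra $\UU_q(\g)$, its subalgebras $\UU^\pm$ and the braid operators $T_i$, we use the conventions of Jantzen \cite{Ja}.

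Fix a reduced expression $w=s_{i_1}\cdots s_{i_N}$, where we may assume $N\ge1$. Extend it to a reduced expression $s_{i_1}\cdots s_{i_M}$ of the longest element. For $1\le k\le M$, put
\begin{gather*}
\be_k=s_{i_1}\cdots s_{i_{k-1}}(\al_{i_k}),\qquad E_{\be_k}=T_{i_1}\cdots T_{i_{k-1}}(E_{i_k}),\\
F_{\be_k}=T_{i_1}\cdots T_{i_{k-1}}(F_{i_k}),\qquad X_k=(q_{i_k}^{-1}-q_{i_k})F_{\be_k}.
\end{gather*}
The root $w^{-1}\be_k$ is negative exactly when $k\le N$. The monomials
\[
X^{\ba}=X_M^{a_M}\cdots X_1^{a_1},\qquad E^{(\ba)}=E_{\be_M}^{(a_M)}\cdots E_{\be_1}^{(a_1)},\qquad \ba\in\Nset^M,
\]
are the PBW bases of $\UU^-$ and $\UU^+$. Here $E_{\be_k}^{(a)}=E_{\be_k}^a/[a]_{q_{i_k}}!$.

Let $\cA$ be the localization of $\KK[q]$ at $(q-\ep)$. The Levendorskii--Soibelman relations \cite[\S9]{DP1} state that, for $j<k$,
\begin{equation}\label{eLS}
X_kX_j-q^{-\langle\be_j,\be_k\rangle}X_jX_k\in\Span_\cA\big\{X_{k-1}^{a_{k-1}}\cdots X_{j+1}^{a_{j+1}}\big\}.
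\end{equation}
The $E_{\be_k}$ satisfy relations of the same form. Let $\UU^-[w]$ and $\UU^-_q[w]$ be the spans over $\cA$ and over $\KK(q)$ of the monomials $X^\ba$ with $\ba\in\Nset^N\subseteq\Nset^M$. They are the algebras generated by $F_{\be_1},\dots,F_{\be_N}$ over these rings. Let
\[
\sig\colon\UU^-[w]\to\UU^-_\ep[w]=\UU^-[w]/(q-\ep)\UU^-[w]
\]
be the projection, and put $x_k=\sig(X_k)$ and $z_k=x_k^l$. By \eqref{eLS}, $\UU^-_\ep[w]$ is an iterated Ore extension of $\KK$, and hence a domain. It is graded by $\deg x_k=\hgt\be_k$. The $z_k$ are central \cite{DK}, and by definition $C^-_\ep[w]=\KK[z_1,\dots,z_N]$.

Let $G$ be the simply connected group of $\g$, with opposite maximal unipotent subgroups $U_\pm$ and Chevalley generators $e_i,f_i$. Put
\begin{gather*}
\dot s_i=\exp(f_i)\exp(-e_i)\exp(f_i),\qquad \dot w=\dot s_{i_1}\cdots\dot s_{i_N},\\
e_{\be_k}=\Ad(\dot s_{i_1}\cdots\dot s_{i_{k-1}})e_{i_k}.
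\end{gather*}
The parametrization $\exp(z_1e_{\be_1})\cdots\exp(z_Ne_{\be_N})$ identifies $C^-_\ep[w]$ with the coordinate ring of $U_+\cap w(U_-)$, and so with that of the Schubert cell.

For a dominant weight $\la$, let $b_\la$ be a highest weight vector of the simple $\g$-module $L(\la)$. Let $\xi_\la\in L(\la)^*$ be the weight vector with $\langle\xi_\la,b_\la\rangle=1$. The generalized minor $\De_{\la,w\la}(g)=\langle\xi_\la,g\dot wb_\la\rangle$ becomes the polynomial
\begin{equation}\label{eminor}
\De_{\la,w\la}=\big\langle\xi_\la,\ \exp(z_1e_{i_1})\dot s_{i_1}\cdots\exp(z_Ne_{i_N})\dot s_{i_N}b_\la\big\rangle .
\end{equation}
It is multiplicative in $\la$, because $b_\la\otimes b_\mu$ generates a copy of $L(\la+\mu)$. It equals $1$ for $\la=\vpi_i$ if $i\notin\cS(w)=\{i_1,\dots,i_N\}$, because then every factor fixes $b_\la$. This gives the second equality in Theorem C.

\begin{lemma}\label{llead}
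In the lexicographic order with $z_N>\dots>z_1$, the leading monomial of $\De_{\rho,w\rho}$ is $z_1\cdots z_N$.
\end{lemma}

\begin{proof}
The vector $b_\rho$ generates a two-dimensional module for each simple $\mathfrak{sl}_2$, so $\exp(ze_i)\dot s_ib_\rho=zb_\rho+f_ib_\rho$. Put $w'=s_{i_1}\cdots s_{i_{N-1}}$. By \eqref{eminor}, $\De_{\rho,w\rho}$ is the sum of $z_N\De_{\rho,w'\rho}$ and a polynomial in $z_1,\dots,z_{N-1}$. The lemma follows by induction, starting from $\De_{\rho,\rho}=1$.
\end{proof}

\subsection{}
In this subsection $q$ is generic. The coproduct of $\UU_q(\g)$ sends $E_i$ to $E_i\otimes1+K_i\otimes E_i$ and $F_i$ to $F_i\otimes K_i^{-1}+1\otimes F_i$. For $x\in\UU^+$ and $y\in\UU^-_{-\ga}$, the terms of the coproducts therefore have the form
\[
x_{(1)}\otimes x_{(2)}\in\UU^+K_\nu\otimes\UU^+_\nu,\qquad y_{(1)}\otimes y_{(2)}\in\UU^-_{-\nu}\otimes\UU^-_{\nu-\ga}K_\nu^{-1}.
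\]
For $y$, the terms with $\nu=0$ and $\nu=\ga$ are $1\otimes y$ and $y\otimes K_\ga^{-1}$.

The standard pairing $\UU^{\le0}\times\UU^{\ge0}\to\KK(q)$ of \cite[6.12--6.13]{Ja} satisfies $(F_i,E_j)=\delta_{ij}/(q_i^{-1}-q_i)$ and
\begin{equation}\label{epair}
(yy',x)=\sum(y,x_{(1)})(y',x_{(2)}),\qquad (y,xx')=\sum(y_{(1)},x')(y_{(2)},x).
\end{equation}
It also satisfies $(yK_\mu,xK_\nu)=q^{-\langle\mu,\nu\rangle}(y,x)$ for $y\in\UU^-$ and $x\in\UU^+$. The PBW bases are orthogonal \cite[8.29--8.30]{Ja}:
\begin{equation}\label{eorth}
(X^\ba,E^{(\ba')})=\delta_{\ba,\ba'}\prod_kq_{i_k}^{a_k(a_k-1)/2}.
\end{equation}
We also need the commutation rule of the Drinfeld double,
\begin{equation}\label{edouble}
\sum(y_{(1)},x_{(1)})\,y_{(2)}x_{(2)}=\sum(y_{(2)},x_{(2)})\,x_{(1)}y_{(1)} .
\end{equation}
On generators this is a restatement of the defining relations of $\UU_q(\g)$, and \eqref{epair} extends it to products in either variable.

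For dominant $\la$, let $V^\la$ be the simple type $1$ module with \emph{lowest} weight $-\la$, and let $v_\la$ be a lowest weight vector. Let $v_\la^*$ be the coordinate along $v_\la$ in the weight decomposition. The operators $T_i$ act on $V^\la$, permute its weight spaces by $s_i$, and satisfy $T_i(xu)=T_i(x)T_i(u)$ \cite[8.6, 8.13]{Ja}. So the functional
\[
\eta_\la=v_\la^*\circ T_{i_N}^{-1}\cdots T_{i_1}^{-1}
\]
is supported on the one-dimensional weight space of weight $-w\la$. Define the \emph{quantum minor} $D_\la\in\UU^-_{w\la-\la}$ by
\[
(D_\la,x)=\eta_\la(xv_\la),\qquad x\in\UU^+ .
\]
It is nonzero because $V^\la=\UU^+v_\la$. Since $K_\nu v_\la=q^{-\langle\la,\nu\rangle}v_\la$, we have
\begin{equation}\label{eK}
(D_\la,x)=q^{\langle\la,\nu\rangle}\eta_\la(xv_\la),\qquad x\in\UU^+K_\nu .
\end{equation}

\begin{proposition}\label{pgeneric}
Let $\la$ and $\mu$ be dominant weights.

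(i) $D_\la\in\UU^-_q[w]$.

(ii) $D_\la D_\mu\in\KK(q)D_{\la+\mu}$.

(iii) $D_\la y=q^{\langle\la+w\la,\ga\rangle}yD_\la$ for all $y\in\UU^-_q[w]$ of weight $-\ga$.
\end{proposition}

\begin{proof}
The set of weights of $V^\la$ is stable under the Weyl group, and $-\la$ is the lowest one. So $-w\la+\be$ is not a weight if $w^{-1}\be$ is a negative root. Hence
\begin{equation}\label{ekill}
\eta_\la\circ F_{\be_k}=0\quad(k\le N),\qquad \eta_\la\circ E_{\be_k}=0\quad(k>N).
\end{equation}
Let $J$ be the span of the $E^{(\ba)}$ with $\ba\notin\Nset^N$. By \eqref{eorth}, $\UU_q^-[w]=J^\perp$. By \eqref{eLS}, the ordered monomials in the $E_{\be_k}$ with $k>N$ span a subalgebra. These root vectors come first in $E^{(\ba)}$, so $J$ is the right ideal $\sum_{k>N}E_{\be_k}\UU^+$.

(i) By \eqref{ekill}, $(D_\la,J)=0$.

(ii) By \eqref{epair} and \eqref{eK}, for $x\in\UU^+$ we have
\[
(D_\la D_\mu,x)=q^{\langle\la,\mu-w\mu\rangle}(\eta_\la\otimes\eta_\mu)\big(x(v_\la\otimes v_\mu)\big).
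\]
The vector $v_\la\otimes v_\mu$ generates a copy of $V^{\la+\mu}$. On this copy, $\eta_\la\otimes\eta_\mu$ is supported in weight $-w(\la+\mu)$, so it is a multiple of $\eta_{\la+\mu}$.

(iii) Since $J$ is a right ideal, for all $x\in J$ and $x'\in\UU^+$ we have
\[
\sum(y_{(1)},x')(y_{(2)},x)=(y,xx')=0 .
\]
The pairing is nondegenerate, so the second factors $y_{(2)}$ can be taken in the spaces $\UU^-_q[w]K_\nu^{-1}$.

Now let $x\in\UU^+$. Apply both sides of \eqref{edouble} to $v_\la$, and then apply $\eta_\la$. On the left, \eqref{ekill} kills every term of the coproduct of $y$ except $y\otimes K_\ga^{-1}$. This leaves
\[
q^{\langle w\la,\ga\rangle}\sum(y,x_{(1)})\,\eta_\la(x_{(2)}v_\la)=q^{\langle w\la,\ga\rangle}(yD_\la,x).
\]
On the right, only $1\otimes y$ contributes, because $v_\la$ is a lowest weight vector. By \eqref{eK}, this leaves
\[
\sum(y,x_{(2)})\,\eta_\la(x_{(1)}v_\la)=q^{-\langle\la,\ga\rangle}(D_\la y,x).
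\]
The two expressions agree for all $x$, which proves (iii).
\end{proof}

\subsection{}
We now specialize $q$ to $\ep$. Let $\UU^{\mathrm{res}}$ be the $\cA$-algebra generated by the $K_i^{\pm1}$ and the divided powers $E_i^{(a)}$, $F_i^{(a)}$. Then $V^\la_\cA=\UU^{\mathrm{res}}v_\la$ is an $\cA$-lattice in $V^\la$, with lowest weight space $\cA v_\la$. On a vector $u$ of weight $\mu$, the braid operator is
\begin{equation}\label{eT}
T_iu=\sum_{-a+b-c=\langle\mu,\al_i^\vee\rangle}(-1)^bq_i^{b-ac}E_i^{(a)}F_i^{(b)}E_i^{(c)}u,
\end{equation}
and $T_i^{-1}$ is given by a similar sum \cite[8.2--8.6]{Ja}. So $T_i^{\pm1}$ preserve the lattice.

Write $e_i^{(n)}=e_i^n/n!$ and $f_i^{(n)}=f_i^n/n!$. For odd $l$, prime to $3$ in type $G_2$, Lusztig's Frobenius homomorphism \cite[Theorem 8.10]{L2} is the surjection $\UU^{\mathrm{res}}\to U(\g)$ given by
\[
q\mapsto\ep,\qquad K_i\mapsto1,\qquad E_i^{(ln)}\mapsto e_i^{(n)},\qquad F_i^{(ln)}\mapsto f_i^{(n)},
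\]
with $E_i^{(a)},F_i^{(a)}\mapsto0$ for $l\nmid a$. Pulling back a $\g$-module along it multiplies the weights by $l$. A simple $\g$-module of lowest weight $-\la$ thus becomes the simple module of lowest weight $-l\la$, which is a quotient of $V^{l\la}_\cA/(q-\ep)V^{l\la}_\cA$; see \cite[\S\S6--7]{L1} or \cite[\S11.2]{CP}.

\begin{proposition}\label{pfrob}
For dominant $\la$, we have $D_{l\la}\in\UU^-[w]$ and $\sig(D_{l\la})=\De_{\la,w\la}$.
\end{proposition}

\begin{proof}
Put $v=v_{l\la}$ and $v^*=v^*_{l\la}$. By Proposition \ref{pgeneric}(i) and \eqref{eorth},
\begin{equation}\label{eexp}
D_{l\la}=\sum_{\ba\in\Nset^N}m(\ba)\Big(\prod_kq_{i_k}^{-a_k(a_k-1)/2}\Big)X^\ba ,
\end{equation}
where $m(\ba)=\eta_{l\la}(E^{(\ba)}v)$. When the definition of $E_{\be_k}$ is inserted, the braid operators telescope:
\[
m(\ba)=v^*\big(T_{i_N}^{-1}E_{i_N}^{(a_N)}\cdots T_{i_1}^{-1}E_{i_1}^{(a_1)}v\big).
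\]
So $m(\ba)\in\cA$, which proves the first claim.

Let $\tau$ be the antiautomorphism of $U(\g)$ that fixes all $e_i$ and $f_i$. Make $L(\la)^*$ a $\g$-module by $\langle x\xi,b\rangle=\langle\xi,\tau(x)b\rangle$. It is simple, with lowest weight vector $\xi_\la$ of weight $-\la$. So there is a $\UU^{\mathrm{res}}$-linear map
\[
\pi\colon V_\cA^{l\la}\to L(\la)^*,\qquad \pi(v)=\xi_\la,
\]
and $v^*(u)|_{q=\ep}=\langle\pi(u),b_\la\rangle$ by comparison of weights.

Only the terms of \eqref{eT} with $l\mid a,b,c$ survive under $\pi$. In these terms the power of $\ep$ is $1$, and $(-1)^b=(-1)^{b/l}$. Hence
\[
\pi\, T_i=\exp(e_i)\exp(-f_i)\exp(e_i)\,\pi=\dot s_i^{-1}\pi .
\]
It follows that $m(\ba)$ vanishes at $q=\ep$ unless $\ba=l\bn$ with $\bn\in\Nset^N$. In that case, since $\tau$ fixes $e_i$ and $\dot s_i$,
\begin{align*}
m(l\bn)|_{q=\ep}&=\big\langle\dot s_{i_N}e_{i_N}^{(n_N)}\cdots\dot s_{i_1}e_{i_1}^{(n_1)}\xi_\la,\ b_\la\big\rangle\\
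&=\big\langle\xi_\la,\ e_{i_1}^{(n_1)}\dot s_{i_1}\cdots e_{i_N}^{(n_N)}\dot s_{i_N}b_\la\big\rangle .
\end{align*}
This is the coefficient of $z_1^{n_1}\cdots z_N^{n_N}$ in \eqref{eminor}. For $\ba=l\bn$, the power of $q$ in \eqref{eexp} specializes to $1$ because $l$ is odd, and $\sig(X^\ba)=z_1^{n_1}\cdots z_N^{n_N}$. The second claim follows.
\end{proof}

\subsection{}
\begin{proof}[Proof of Theorem C]
By Proposition \ref{pgeneric}(i), we can multiply $D_\rho$ by a power of $q-\ep$ to obtain $D\in\UU^-[w]$ with $\sig(D)\ne0$. The element $\sig(D)$ is homogeneous. By Proposition \ref{pgeneric}(iii), it commutes with each $x_k$ up to a power of $\ep$, so it is normal.

By Proposition \ref{pgeneric}(ii), $D^l=cD_{l\rho}$ for some $c\in\KK(q)$. Both $D^l$ and $D_{l\rho}$ lie in the free $\cA$-module $\UU^-[w]$ and have nonzero specializations. For $D^l$ this holds because $\UU^-_\ep[w]$ is a domain, and for $D_{l\rho}$ by Proposition \ref{pfrob} and Lemma \ref{llead}. So $c$ is a unit of $\cA$, and
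\[
\sig(D)^l=_{\KK^\times}\De_{\rho,w\rho}.
\]
By Lemma \ref{llead}, the Criterion applies with $s=1$ and $D_1=\sig(D)$.
\end{proof}

\subsection{}
Two remarks compare our statement of Theorem C with the one printed in \cite{NTY1}.

\begin{remark}\label{rsign}
The generators of $C^-_\ep[w]$ in \cite{NTY1} are normalized with $q_i-q_i^{-1}$, where we have $q_i^{-1}-q_i$. The correct sign depends on the choice of braid operators. Replacing Jantzen's $T_i$ by Lusztig's $T'_{i,1}$ multiplies $F_{\be_k}$ by $(-1)^{\hgt\be_k-1}$ and a power of $q$ \cite[37.2.4]{L3}. For those root vectors, the generators of \cite{NTY1} are $(-1)^{\hgt\be_k}z_k$. This substitution changes each homogeneous polynomial \eqref{eminor} only by an overall sign, so the two formulas agree.

With Jantzen's operators, our sign is needed. For $\g=\mathfrak{sl}_3$ and $w=s_1s_2s_1$, the minor $D_{\vpi_1}$ is proportional to $X_1X_3-X_2$, and the discriminant is $\big(z_2(z_1z_3-z_2)\big)^L$.
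\end{remark}

\begin{remark}\label{rG2}
Let $\g$ be of type $G_2$ with $\al_1$ long, let $w=s_1s_2s_1$, and let $l=3m$ with $m>1$ odd. Then $\be_1=\al_1$, $\be_2=\al_1+\al_2$ and $\be_3=2\al_1+3\al_2$. By \eqref{eLS},
\[
x_2x_1=\ep^{-3}x_1x_2,\qquad x_3x_1=\ep^{-3}x_1x_3+cx_2^3
\]
for some $c\in\KK$. So $x_1^m$ commutes with $x_2$, and $x_3x_1^m-x_1^mx_3$ is a multiple of $\sum_{j=0}^{m-1}\ep^{6j}=0$. Thus $x_1^m$ is central and its cube is $z_1$. By Proposition \ref{pdiv}, $z_1$ divides the discriminant.

On the other hand, $\langle s_1\rho,\al_2^\vee\rangle=4$, so setting $z_1=z_3=0$ in \eqref{eminor} for $\la=\rho$ gives $\pm z_2^4$. Hence $z_1$ does not divide $\De_{\rho,w\rho}$, and the formula of Theorem C is false for these $l$.
\end{remark}

\end{document}
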